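\documentclass[reqno,11pt]{amsart}

\usepackage[a4paper,left=23mm,right=23mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Rmn}{\R^{m\times n}}
\newcommand{\Cc}{C_c^{\infty}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\na}{\nabla^{\alpha}}
\newcommand{\Da}{D^{\alpha}}
\newcommand{\diva}{\operatorname{div}^{\alpha}}
\newcommand{\Fa}{\mathcal{F}_{\alpha}}
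\newcommand{\Frel}{\mathcal{F}_{\alpha}^{\mathrm{rel}}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\qc}{\mathrm{qc}}
\newcommand{\bva}{BV^{\alpha}}
\newcommand{\bvg}{BV^{\alpha}_g(\Omega;\R^m)}
\newcommand{\Sg}{S^{\alpha,1}_g(\Omega;\R^m)}
\newcommand{\starto}{\stackrel{*}{\rightharpoonup}}
\newcommand{\dx}{\,dx}
\newcommand{\dy}{\,dy}

\title[Relaxation of Fractional Linear Growth Functionals]{An Elementary Proof of the Relaxation Formula for Fractional Linear Growth Functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Sch\"onberger's formula for the relaxation of linear growth functionals of the Riesz fractional gradient in the space of functions of bounded fractional variation. The proof uses no Young measures and no lower semicontinuity or relaxation theorem from the classical theory. The singular part of the lower bound comes from one application of the quasiconvexity inequality, without blow-up limits or the rank-one theorem, and the recovery sequences are built from mollifiers and trigonometric polynomials. We also show that the assumption on the quasiconvex envelope in the original statement holds automatically.
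\end{abstract}

\maketitle

\section{Introduction}

For $\alpha\in(0,1)$, the Riesz fractional gradient of a bounded Lipschitz map $\phi:\R^n\to\R^m$ is
\[
\na\phi(x)=\int_{\R^n}(\phi(y)-\phi(x))\otimes K(y-x)\dy,\qquad K(z)=\mu_{n,\alpha}\frac{z}{\abs{z}^{n+\alpha+1}},
\]
where $\mu_{n,\alpha}>0$ is the usual normalizing constant. Variational problems built on this operator go back to Shieh \& Spector \cite{ShS15}. For integrands of $p$-growth with $p>1$, Kreisbeck \& Sch\"onberger \cite{KrS22} identified quasiconvexity as the criterion for weak lower semicontinuity and computed the relaxation. When $p=1$, fractional gradients may concentrate. One then works in the space $\bva(\R^n;\R^m)$ of Comi \& Stefani \cite{CoS19}, whose elements are the integrable maps $u$ for which the distributional fractional gradient is a finite measure
\[
\Da u=\na u\dx+\Da_su .
\]
Those with vanishing singular part $\Da_su$ form the space $S^{\alpha,1}(\R^n;\R^m)$.

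Given a bounded open set $\Omega\subset\R^n$ and $g\in S^{\alpha,1}(\R^n;\R^m)$, let $\Sg$ and $\bvg$ consist of the maps in these two spaces that agree with $g$ a.e.~in $\Omega^c$. We consider
\[
\Fa(u)=\int_{\R^n}f(x,\na u)\dx\quad\text{for $u\in\Sg$},
\]
and its relaxation
\begin{equation}\label{eq:reldef}
\Frel(u)=\inf\Big\{\liminf_{j\to\infty}\Fa(u_j)\,:\,(u_j)_j\subset\Sg,\ u_j\starto u\Big\}\quad\text{for $u\in\bvg$}.
\end{equation}
Here $u_j\starto u$ means that $u_j\to u$ in $L^1(\R^n;\R^m)$ and $\Da u_j\starto\Da u$ as finite measures on $\R^n$. The Carath\'eodory integrand $f:\R^n\times\Rmn\to\R$ is subject to
\begin{align}
\abs{f(x,A)}&\leq M\abs{A}+a(x),\tag{G}\label{eq:G}\\
f(x,A)&\geq\mu\abs{A}-c,\tag{C}\label{eq:C}
\end{align}
for all $x\in\R^n$ and $A\in\Rmn$, where $M,\mu,c>0$ and $a\in L^1(\R^n)\cap L^\infty(\R^n)$. Its strong recession function is
\begin{equation}\label{eq:recession}
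f^\infty(x,A)=\lim_{\substack{(x',A')\to(x,A)\\ t\to\infty}}\frac{f(x',tA')}{t},
\end{equation}
if the limit exists. As in \cite{Sch23}, the points $x'$ range over $\R^n$, also when $x\in\partial\Omega$. We write $f^{\qc}$ for the quasiconvex envelope in the second variable, and prove the following result.

\begin{theorem}\label{th:main}
Let $\alpha\in(0,1)$, let $\Omega\subset\R^n$ be a bounded Lipschitz domain and $g\in S^{\alpha,1}(\R^n;\R^m)$. Suppose that the Carath\'eodory integrand $f$ satisfies \eqref{eq:G} and \eqref{eq:C} and that $f^\infty$ exists on $\Ob\times\Rmn$. Then $(f^{\qc})^\infty$ exists and equals $(f^\infty)^{\qc}$ on $\Ob\times\Rmn$, and for every $u\in\bvg$,
\begin{equation}\label{eq:main}
\Frel(u)=\int_\Omega f^{\qc}(x,\na u)\dx+\int_{\Ob}(f^{\qc})^\infty\Big(x,\frac{d\Da_su}{d\abs{\Da_su}}\Big)\,d\abs{\Da_su}+\int_{\Omega^c}f(x,\na u)\dx.
\end{equation}
\end{theorem}

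The representation is due to Sch\"onberger \cite[Theorem~1.1]{Sch23}. He states it with the upper recession function $(f^{\qc})^{\#}$, defined by a limit superior in \eqref{eq:recession}, and assumes in addition that this limit superior does not change when $x'=x$ is held fixed. Since $(f^{\qc})^\infty$ exists, the two recession functions coincide and the additional assumption is always met. Theorem~\ref{th:main} therefore contains his result in full.

The proof in \cite{Sch23}, which is the only one we know of, transfers the problem to the classical $BV$-setting and draws on the theory available there. Its lower bound rests on generalized Young measures and the Jensen inequalities of Kristensen \& Rindler \cite{KrR10}, which extend the lower semicontinuity theory of Ambrosio \& Dal Maso \cite{AmD92} and Fonseca \& M\"uller \cite{FoM93}. At singular points, such inequalities are usually derived from Alberti's rank-one theorem \cite{Alb93}, together with either a blow-up analysis or the convexity theorem of Kirchheim \& Kristensen \cite{KiK16}. Rindler \cite{Rin12} replaced the rank-one theorem by a rigidity argument for blow-ups. The upper bound in \cite{Sch23} combines area-strict density, Young measures, the classical relaxation theorem in $W^{1,1}$ and the fractional Laplacian. \medskip

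We use none of these tools. The outside input consists of textbook facts on differentiation and quasiconvex envelopes and the basic identities for $\na$, all stated in Section~\ref{sec:prelims}. Three observations make this possible.

First, coercivity places $f$ between $(1\pm\delta)f^\infty$ up to constants, and such bounds pass to quasiconvex envelopes (Lemma~\ref{le:recession}). This reduces the singular part to a positively $1$-homogeneous quasiconvex integrand $h$. The identity $(f^{\qc})^\infty=(f^\infty)^{\qc}$ is known under other hypotheses, see e.g.~\cite{RiZ12}.

Second, if $v_j\to v$ in $L^1_{\rm loc}$ and $\eta$ is a cut-off function, we test the quasiconvexity of $h$ with $t\eta v_j$ at a matrix where $h$ is differentiable, and let $j\to\infty$ and then $t\downarrow0$. The result is a bound that is \emph{linear} in $Dv$, with an absolutely continuous error (Lemma~\ref{le:key}), so nothing needs to be known about the structure of $D_sv$. The closest earlier argument is that of Kristensen \& Rai\c{t}\u{a} \cite{KrR21}, who linearize at points of differentiability in the same way. They start from the Jensen inequality for Young measures and treat diffuse concentration, while at singular points they appeal to \cite{Alb93,KiK16}. Our point is that the linearization can be applied directly to the sequence, where it settles the singular part. In a related spirit, Arroyo-Rabasa \& Aussedat \cite{ArA26} recently deduced the rank-one theorem itself from the quasiconvexity inequality for specially constructed integrands.

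Third, the gradient of a trigonometric polynomial is the fractional gradient of another one. This gives explicit oscillating recovery sequences. Periodic test functions for $\na$ appear already in \cite{KrS22}.

From \cite{KrS22,Sch23} we retain the passage to the Riesz potential, the localization by a Leibniz rule, the strong convergence away from $\Omega$, and the idea of moving supports into $\Omega$ with a partition of unity. We prove these in the form needed. Regular points are handled by the standard argument of \cite{FoM92}. \medskip

Section~\ref{sec:prelims} collects preliminaries and identifies the recession function of $f^{\qc}$. Section~\ref{sec:bv} treats localization and approximation in $\bva$, Section~\ref{sec:lsc} contains the pointwise lower bounds, and Theorem~\ref{th:main} is proved in Section~\ref{sec:relaxation}.

\section{Preliminaries}\label{sec:prelims}

\subsection{Notation}
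The hypotheses of Theorem~\ref{th:main} are in force throughout. We abbreviate $F=f^{\qc}$ and $Y=(0,1)^n$, and write $\norm{\cdot}_p$ for the norm of $L^p(\R^n)$. Matrices carry the Frobenius inner product. For a Radon measure $\nu$, we denote by $\nu=\nu^a\dx+\nu^s$ its Lebesgue decomposition, and for $v\in BV_{\rm loc}$ we write $Dv=\nabla v\dx+D_sv$.

If $\kappa$ is a positive Radon measure, $\frac{d\nu}{d\kappa}$ is the density of the $\kappa$-absolutely continuous part of $\nu$. By the Besicovitch theorem \cite[Theorem~2.22]{AFP00}, it equals $\lim_{r\downarrow0}\nu(B_r(x))/\kappa(B_r(x))$ for $\kappa$-a.e.~$x$. Moreover, for Lebesgue-a.e.~$x_0$,
\begin{equation}\label{eq:diff}
\abs{\nu-\nu^a(x_0)\dx}(B_r(x_0))=o(r^n)\quad\text{and}\quad\int_{B_r(x_0)}\abs{v-\ell}\dx=o(r^{n+1})\quad\text{as $r\downarrow0$},
\end{equation}
where $\ell(x)=v(x_0)+\nabla v(x_0)(x-x_0)$; see \cite[Corollary~2.23 and Theorem~3.83]{AFP00}.

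\subsection{Integrands and Quasiconvexity}
We will use the following continuity property of $f$. If $\abs{V_j}\leq W\in L^1(\R^n)$ and $\norm{R_j}_1\to0$, then
\begin{equation}\label{eq:nemytskii}
\norm{f(\cdot,V_j+R_j)-f(\cdot,V_j)}_1\to0.
\end{equation}
Indeed, every subsequence has a further subsequence along which $R_j$ is dominated and tends to zero a.e. For a.e.~$x$ the function $f(x,\cdot)$ is uniformly continuous on bounded sets, so \eqref{eq:G} and dominated convergence apply.

A continuous function $h:\Rmn\to\R$ is quasiconvex if
\begin{equation}\label{eq:qc}
\int_{\R^n}\big(h(A+\nabla\phi)-h(A)\big)\dx\geq0\quad\text{for all $A\in\Rmn$ and $\phi\in\Cc(\R^n;\R^m)$}.
\end{equation}
Such a function is convex in each entry of the matrix \cite[Theorem~5.3]{Dac08}. Hence, if $h\leq M\abs{\cdot}+b$ for some $b\in\R$, then $h$ is Lipschitz with constant $L:=M\sqrt{mn}$, and \eqref{eq:qc} extends to all compactly supported $\phi\in W^{1,1}(\R^n;\R^m)$.

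For a function $q$ with $-b\leq q\leq M\abs{\cdot}+b$, the envelope $q^{\qc}$ is the supremum of its quasiconvex minorants. It is quasiconvex and $L$-Lipschitz. If $q$ is continuous, Dacorogna's formula \cite[Theorem~6.9 and Proposition~5.13]{Dac08} states that $q^{\qc}(A)$ is the infimum of $\int_Yq(A+\nabla\phi)\dy$ over all $Y$-periodic Lipschitz maps $\phi$. Let $(\phi_i)_{i\in\N}$ enumerate the $Y$-periodic $\R^m$-valued trigonometric polynomials with rational coefficients. These are dense in the periodic $W^{1,1}$-maps, so that
\begin{equation}\label{eq:dacorogna}
F(x,A)=\inf_{i\in\N}\int_Yf(x,A+\nabla\phi_i(y))\dy\quad\text{for a.e.~$x$ and all $A$}.
\end{equation}
Thus $F$ is measurable in $x$ and $L$-Lipschitz in $A$, and $-c\leq F\leq f$.

\begin{lemma}\label{le:recession}
For $x\in\Ob$, the function $H(x,\cdot):=f^\infty(x,\cdot)^{\qc}$ is positively $1$-homogeneous and $L$-Lipschitz. For every $x_0\in\Ob$ and $\epsilon>0$ there are $r,C>0$ such that
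\begin{equation}\label{eq:local}
\abs{F(x,A)-H(x_0,A)}\leq\epsilon\abs{A}+C\quad\text{for all $x\in B_r(x_0)$ and $A\in\Rmn$}.
\end{equation}
Moreover, $F^\infty=H$ on $\Ob\times\Rmn$, this function is continuous, and for every $\epsilon>0$ there is $C_\epsilon$ with
\begin{equation}\label{eq:global}
\abs{F(x,A)-H(x,A)}\leq\epsilon\abs{A}+C_\epsilon\quad\text{for all $x\in\Ob$ and $A\in\Rmn$}.
\end{equation}
\end{lemma}

\begin{proof}
Put $q=f^\infty(x_0,\cdot)$ and $h=q^{\qc}$. Then $q$ is positively $1$-homogeneous with $\mu\abs{\cdot}\leq q\leq M\abs{\cdot}$. The same holds for $h$, because the rescaling $\psi\mapsto t^{-1}\psi(t\,\cdot)$ preserves the quasiconvex minorants of $q$. Since \eqref{eq:recession} is a joint limit, it is uniform on the compact set $\{\abs{A}=1\}$, where $q\geq\mu$. Given $\delta\in(0,1)$, we therefore find $r,R>0$ with
\[
(1-\delta)q(A)\leq f(x,A)\leq(1+\delta)q(A)\quad\text{for $x\in B_r(x_0)$ and $\abs{A}\geq R$}.
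\]
For $\abs{A}<R$ we use that $f\geq-c$ and that $F(x,\cdot)$ is $L$-Lipschitz. This gives a constant $C$ such that $(1-\delta)q-C\leq f(x,\cdot)$ and $F(x,\cdot)\leq(1+\delta)q+C$ on all of $\Rmn$, for every $x\in B_r(x_0)$. Taking envelopes, we obtain
\[
(1-\delta)h-C\leq F(x,\cdot)\leq(1+\delta)h+C,
\]
which is \eqref{eq:local} if $\delta M\leq\epsilon$.

It follows from \eqref{eq:local} that $F^\infty(x_0,\cdot)$ exists and equals $h$. Replacing $A$ by $tA$ in \eqref{eq:local} and letting $t\to\infty$, we then get $\abs{H(x,A)-H(x_0,A)}\leq\epsilon\abs{A}$ for $x\in\Ob\cap B_r(x_0)$. This yields the continuity of $H$ and, by compactness of $\Ob$, the bound \eqref{eq:global}.
\end{proof}

\subsection{Fractional Calculus}
The fractional divergence of $\phi\in\Cc(\R^n;\R^n)$ is the bounded function $\diva\phi(x)=\int_{\R^n}(\phi(y)-\phi(x))\cdot K(y-x)\dy$. On test functions, $-\diva$ is the adjoint of $\na$. Let $I_{1-\alpha}$ be the Riesz potential, that is, convolution with the usual multiple of $\abs{x}^{1-\alpha-n}$. We need the standard identities
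\begin{equation}\label{eq:identities}
\diva\phi=I_{1-\alpha}\operatorname{div}\phi\quad\text{and}\quad\na e^{\mathrm{i}\xi\cdot x}=\mathrm{i}\abs{\xi}^{\alpha-1}\xi\,e^{\mathrm{i}\xi\cdot x}\quad\text{for $\xi\neq0$},
\end{equation}
see \cite{ShS15,CoS19}. By the second one, multiplying the coefficient of each $e^{\mathrm{i}\xi\cdot x}$ in $\phi_i$ by $\abs{\xi}^{1-\alpha}$ produces a real trigonometric polynomial $\psi_i$ with $\na\psi_i=\nabla\phi_i$. By scaling,
\begin{equation}\label{eq:waves}
\na\big[k^{-\alpha}\psi_i(k\,\cdot+y)\big](x)=\nabla\phi_i(kx+y)\quad\text{for $k\in\N$ and $x,y\in\R^n$}.
\end{equation}

\section{Spaces of Bounded Fractional Variation}\label{sec:bv}

A function $u\in L^1(\R^n)$ lies in $\bva(\R^n)$ if there is a finite $\R^n$-valued measure $\Da u$ with
\[
\int_{\R^n}u\,\diva\phi\dx=-\int_{\R^n}\phi\cdot d\Da u\quad\text{for all $\phi\in\Cc(\R^n;\R^n)$}.
\]
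Vector-valued maps are treated componentwise. By translation invariance, $\Da$ commutes with mollification. The kernel of $I_{1-\alpha}$ lies in $L^1+L^\infty$, so $I_{1-\alpha}$ maps $L^1$ continuously into $L^1_{\rm loc}$. Fubini's theorem and \eqref{eq:identities} then give, as in \cite[Lemma~3.28]{CoS19},
\begin{equation}\label{eq:potential}
D(I_{1-\alpha}u)=\Da u\quad\text{for $u\in\bva(\R^n;\R^m)$}.
\end{equation}

All localization arguments below rest on the following form of the Leibniz rule, cf.~\cite{CoS19,CSS22}.

\begin{lemma}\label{le:leibniz}
For $\chi\in\Cc(\R^n)$ set $T_\chi w(x)=\int_{\R^n}(\chi(y)-\chi(x))\,w(y)\otimes K(y-x)\dy$. Then
\[
\norm{T_\chi w}_1\leq C_\chi\min\{\norm{w}_1,\norm{w}_\infty\}.
\]
We have $\na(\chi w)=\chi\na w+T_\chi w$ if $w$ is bounded and Lipschitz, and $\Da(\chi w)=\chi\Da w+T_\chi w\dx$ if $w\in\bva(\R^n;\R^m)$.
\end{lemma}

\begin{proof}
Let $\beta(y)=\int\abs{\chi(y)-\chi(y-z)}\abs{K(z)}\,dz$. For $p\in\{1,\infty\}$,
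\[
\norm{\beta}_p\leq\int_{\R^n}\min\{2\norm{\chi}_p,\abs{z}\norm{\nabla\chi}_p\}\abs{K(z)}\,dz<\infty,
\]
and the estimate follows from $\norm{T_\chi w}_1\leq\int\beta\abs{w}\dy$. The first identity results from
\[
\chi(y)w(y)-\chi(x)w(x)=\chi(x)(w(y)-w(x))+(\chi(y)-\chi(x))w(y).
\]
For the second, let $m=1$ and apply this splitting to $\phi\in\Cc(\R^n;\R^n)$ in place of $w$. As $K$ is odd, Fubini's theorem gives $\int\chi w\,\diva\phi\dx=\int w\,\diva(\chi\phi)\dx-\int\phi\cdot T_\chi w\dx$, which is the claim.
\end{proof}

\begin{lemma}\label{le:outside}
Let $u\in\bvg$ and let $(u_j)_j\subset\Sg$ converge to $u$ in $L^1$.
\begin{itemize}
\item[$(i)$] For every open $O\supset\Ob$ we have $\na u_j\to\na u$ in $L^1(O^c;\Rmn)$.
\item[$(ii)$] If $\sup_j\Fa(u_j)<\infty$, then $u_j\starto u$.
\end{itemize}
Moreover, $\Da_su$ is concentrated on $\Ob$ for every $u\in\bvg$.
\end{lemma}

\begin{proof}
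Take $\chi\in\Cc(O)$ with $\chi=1$ on $\Ob$. If $w\in\bva(\R^n;\R^m)$ vanishes a.e.~in $\Omega^c$, then $w=\chi w$, and so $\Da w=T_\chi w\dx$ on $O^c$. The choice $w=u_j-u$ gives $(i)$, and $w=u-g$ gives the last assertion. For $(ii)$, let $O$ be a ball. By $(i)$, the sequence $(\na u_j)_j$ is bounded in $L^1(O^c)$, and by \eqref{eq:C} and \eqref{eq:G},
\[
\mu\int_O\abs{\na u_j}\dx\leq\Fa(u_j)+c\abs{O}+\int_{O^c}\big(M\abs{\na u_j}+a\big)\dx.
\]
Hence the measures $\Da u_j$ are bounded. They converge to $\Da u$ as distributions, and thus weak*.
\end{proof}

By $(ii)$, weak* convergence may be replaced by $L^1$-convergence in \eqref{eq:reldef}. In particular, a diagonal argument shows that $\Frel$ is $L^1$-lower semicontinuous on $\bvg$.

Next we approximate by smooth maps, using mollifiers that point into $\Omega$. The limit \eqref{eq:reshetnyak} below is an instance of Reshetnyak's continuity theorem, which is easy to check directly here.

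\begin{proposition}\label{prop:density}
Let $u\in\bvg$ and write $\sigma=\Da_su=P\abs{\sigma}$. For small $\delta>0$ there are $u_\delta\in g+\Cc(\Omega;\R^m)$ and $\sigma_\delta\in\Cc(\Omega;\Rmn)$ with $\norm{\sigma_\delta}_1\leq\abs{\sigma}(\Ob)$ such that, as $\delta\downarrow0$,
\[
u_\delta\to u\ \text{in $L^1$},\qquad\na u_\delta-\sigma_\delta\to\na u\ \text{in $L^1$},\qquad\sigma_\delta\to0\ \text{a.e.},
\]
and
\begin{equation}\label{eq:reshetnyak}
\int_\Omega H(x,\sigma_\delta)\dx\to\int_{\Ob}H(x,P)\,d\abs{\sigma}.
\end{equation}
\end{proposition}

\begin{proof}
We cover $\Ob$ by finitely many open sets $O_i$, each with a closed ball $D_i$ such that $(\Ob\cap O_i)+\delta D_i\subset\Omega$ for all small $\delta>0$. This is possible because, where $\Omega$ is a Lipschitz epigraph in a direction $e$, any sufficiently small ball around $e$ will do. Choose $\chi_i\in\Cc(O_i;[0,1])$ with $\sum_i\chi_i=1$ on $\Ob$, and smooth probability densities $\rho^i$ supported in $D_i$. With $\rho^i_\delta=\delta^{-n}\rho^i(\cdot/\delta)$ and $w=u-g$, define
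\[
u_\delta=g+\sum_i\rho^i_\delta*(\chi_iw),\qquad\sigma_\delta=\sum_i\rho^i_\delta*(\chi_i\sigma),\qquad\tau_\delta=\sum_i\rho^i_\delta*(\chi_i\abs{\sigma}).
\]
All three sums are smooth with compact support in $\Omega$. Clearly $u_\delta\to u$ in $L^1$ and $\norm{\sigma_\delta}_1\leq\abs{\sigma}(\Ob)$. Since $\sigma$ is singular, $\abs{\sigma_\delta(x)}\leq C\delta^{-n}\abs{\sigma}(B_{C\delta}(x))\to0$ for a.e.~$x$. By Lemma~\ref{le:leibniz}, we have $\Da(\chi_iw)=G_i\dx+\chi_i\sigma$ with $G_i\in L^1$, and $\sum_iG_i=\na w$ because $\sum_i\chi_iw=w$. Therefore
\[
\na u_\delta-\sigma_\delta=\na g+\sum_i\rho^i_\delta*G_i\to\na u\quad\text{in $L^1$}.
\]
Finally, for $Q\in C(\Ob;\Rmn)$ we have $\int_\Omega H(x,Q)\tau_\delta\dx\to\int_{\Ob}H(x,Q)\,d\abs{\sigma}$ and
\[
\int_\Omega\abs{\sigma_\delta-Q\tau_\delta}\dx\leq\sum_i\int_{\Ob}\int_\Omega\rho^i_\delta(x-y)\chi_i(y)\abs{P(y)-Q(x)}\dx\,d\abs{\sigma}(y)\to\int_{\Ob}\abs{P-Q}\,d\abs{\sigma}.
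\]
As $H(x,\cdot)$ is $L$-Lipschitz and positively $1$-homogeneous, \eqref{eq:reshetnyak} follows by letting $Q\to P$ in $L^1(\abs{\sigma})$.
\end{proof}

\section{Lower Semicontinuity}\label{sec:lsc}

By \eqref{eq:potential}, the lower bound is a question about classical gradients. In this section, $v_j\in W^{1,1}_{\rm loc}(\R^n;\R^m)$ converges in $L^1_{\rm loc}$ to $v\in BV_{\rm loc}(\R^n;\R^m)$, and
\begin{equation}\label{eq:measures}
\abs{\nabla v_j}\dx\starto\lambda\quad\text{and}\quad f(x,\nabla v_j)\dx\starto\theta
\end{equation}
as finite measures on $\R^n$. The next lemma is the key step of the paper.

\begin{lemma}\label{le:key}
Let $h:\Rmn\to\R$ be quasiconvex, positively $1$-homogeneous and $L$-Lipschitz, and let $h$ be differentiable at $A$. Then, for every $\eta\in\Cc(\R^n)$ with $\eta\geq0$,
\[
\nabla h(A)\cdot\int_{\R^n}\eta\,dDv\leq\liminf_{j\to\infty}\int_{\R^n}\eta\,h(\nabla v_j)\dx+2L\int_{\R^n}\eta\,\lambda^a\dx.
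\]
\end{lemma}

\begin{proof}
Since $h$ is $L$-Lipschitz and $h(0)=0$, we have for all matrices $X,Z$ and all $\zeta\in[0,1]$ that
\[
h(Z+X)-h(Z)-h(X)\leq2L\min\{\abs{Z},\abs{X}\}\leq2L\big(\zeta\abs{Z}+(1-\zeta)\abs{X}\big).
\]
Let $S=\supp\eta$ and $G_j=v_j\otimes\nabla\eta$, so that $G_j\to G:=v\otimes\nabla\eta$ in $L^1$. Fix $t>0$ and a continuous function $\zeta:\R^n\to[0,1]$. We test \eqref{eq:qc} with $t\eta v_j$ and use the above inequality with $Z=A+tG_j$ and $X=t\eta\nabla v_j$. This gives
\[
0\leq\int_S\Big(h(A+tG_j)-h(A)+t\eta\,h(\nabla v_j)+2L\zeta\abs{A+tG_j}+2Lt(1-\zeta)\eta\abs{\nabla v_j}\Big)\dx.
\]
Dividing by $t$ and letting $j\to\infty$, we find
\begin{align*}
0\leq{}&\int_S\frac{h(A+tG)-h(A)}{t}\dx+\liminf_{j\to\infty}\int_S\eta\,h(\nabla v_j)\dx\\
&+\frac{2L}{t}\int_S\zeta\abs{A+tG}\dx+2L\int_S(1-\zeta)\eta\,d\lambda.
\end{align*}
Now let $\zeta$ tend, a.e.~with respect to $\lambda+dx$, to the indicator function of a Lebesgue null Borel set that carries $\lambda^s$. The third term then tends to zero and the fourth to $2L\int\eta\lambda^a\dx$. Finally, let $t\downarrow0$. By dominated convergence, the first term tends to $\nabla h(A)\cdot\int G\dx=-\nabla h(A)\cdot\int\eta\,dDv$.
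\end{proof}

\begin{proposition}\label{prop:lower}
With $P=dD_sv/d\abs{D_sv}$, it holds that
\[
\frac{d\theta}{d\abs{D_sv}}\geq H(\cdot,P)\quad\text{$\abs{D_sv}$-a.e.~in $\Ob$}\qquad\text{and}\qquad\theta^a\geq F(\cdot,\nabla v)\quad\text{a.e.~in $\Omega$}.
\]
\end{proposition}

\begin{proof}
\textit{Step 1: Singular points.} At $\abs{D_sv}$-a.e.~$x_0\in\Ob$, the measures $\theta$, $\lambda$, $Dv$, $dx$ and $\lambda^a\dx$ have finite Besicovitch derivatives with respect to $\abs{D_sv}$. We call the first two $\theta'$ and $\lambda'$; the others are $P(x_0)$, $0$ and $0$. Fix such a point, put $h=H(x_0,\cdot)$, and let $\epsilon>0$. By \eqref{eq:local} and $F\leq f$, we have $h\leq f(x,\cdot)+\epsilon\abs{\cdot}+C$ for all $x\in B_r(x_0)$. If $h$ is differentiable at $A$, Lemma~\ref{le:key} thus shows that
\[
\nabla h(A)\cdot Dv\leq\theta+\epsilon\lambda+(C+2L\lambda^a)\dx\quad\text{as measures on $B_r(x_0)$}.
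\]
Differentiation at $x_0$ gives $\nabla h(A)\cdot P(x_0)\leq\theta'+\epsilon\lambda'$, and $\epsilon$ is arbitrary. Since $\nabla h(A)\cdot A=h(A)$ by homogeneity, we get
\[
h(A)-L\abs{A-P(x_0)}\leq\nabla h(A)\cdot P(x_0)\leq\theta'.
\]
By Rademacher's theorem we may let $A\to P(x_0)$, and conclude that $h(P(x_0))\leq\theta'$. \smallskip

\textit{Step 2: Regular points.} Almost every $x_0\in\Omega$ satisfies \eqref{eq:diff} for $v$ and for $\nu=\theta,\lambda$, and is a Lebesgue point of $F(\cdot,Z)$ for every rational matrix $Z$. Fix such a point, put $h=F(x_0,\cdot)$ and $A=\nabla v(x_0)$, and let $\epsilon>0$. Applying \eqref{eq:local} at $x$ and at $x_0$, we find $R>0$ such that $h(X)\leq F(x,X)+\epsilon\abs{X}$ for $x$ near $x_0$ and $\abs{X}\geq R$. Take finitely many rational matrices $Z_i$ such that every $X$ with $\abs{X}\leq R$ lies within $\epsilon/(2L)$ of one of them, and set $\omega(x)=\sum_i\abs{F(x,Z_i)-h(Z_i)}$. Then $\int_{B_r(x_0)}\omega\dx=o(r^n)$ and
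\begin{equation}\label{eq:freeze}
h(X)\leq f(x,X)+\epsilon(1+\abs{X})+\omega(x)\quad\text{for $x$ near $x_0$ and all $X\in\Rmn$}.
\end{equation}
For $s\in[0,1]$, comparing $h(A+s(X-A))$ with $h(X)$ and with $h(A)$, and averaging the two Lipschitz bounds with weights $s$ and $1-s$, yields
\[
h(A+s(X-A))-h(A)\leq s\,(h(X)-h(A))+2Ls(1-s)\abs{X-A}.
\]
Let $\eta\in\Cc(B_1(0);[0,1])$ and $\eta_r=\eta((\cdot-x_0)/r)$. Testing \eqref{eq:qc} with $\eta_r(v_j-\ell)$, we obtain
\[
0\leq\int_{\R^n}\Big(\eta_r\,(h(\nabla v_j)-h(A))+2L\eta_r(1-\eta_r)(\abs{\nabla v_j}+\abs{A})+L\abs{v_j-\ell}\abs{\nabla\eta_r}\Big)\dx.
\]
Insert \eqref{eq:freeze}, let $j\to\infty$, divide by $r^n$ and let $r\downarrow0$. By \eqref{eq:diff}, the result is
\[
0\leq\big(\theta^a(x_0)-h(A)+\epsilon(1+\lambda^a(x_0))\big)\int_{\R^n}\eta\dx+2L(\lambda^a(x_0)+\abs{A})\int_{\R^n}\eta(1-\eta)\dx.
\]
Letting $\eta\uparrow1$ on $B_1(0)$ and $\epsilon\downarrow0$ gives $\theta^a(x_0)\geq h(A)$.
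\end{proof}

\section{Relaxation}\label{sec:relaxation}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Lemma~\ref{le:recession} shows that $(f^{\qc})^\infty=(f^\infty)^{\qc}=H$. It remains to prove that $\Frel=\Gcal$, where $\Gcal(u)$ denotes the right-hand side of \eqref{eq:main}. We write $U=\na u$. \smallskip

\textit{Step 1: Lower bound.} Let $(u_j)_j\subset\Sg$ with $u_j\starto u$, and set $v_j=I_{1-\alpha}u_j$ and $v=I_{1-\alpha}u$. Then $v_j\to v$ in $L^1_{\rm loc}$, and \eqref{eq:potential} gives $\nabla v_j=\na u_j$ and $Dv=\Da u$. As $(\na u_j)_j$ is bounded in $L^1$, we may pass to a subsequence along which $\Fa(u_j)$ converges to its limit inferior and \eqref{eq:measures} holds. By Lemma~\ref{le:outside}\,$(i)$ and \eqref{eq:nemytskii}, we have $f(\cdot,\na u_j)\to f(\cdot,U)$ in $L^1(O^c)$ for every open $O\supset\Ob$. Hence no mass escapes to infinity, and $\theta=f(x,U)\dx$ outside $\Ob$. Since $\abs{\partial\Omega}=0$, this shows that
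\[
\lim_{j\to\infty}\Fa(u_j)=\theta(\R^n)=\int_\Omega\theta^a\dx+\theta^s(\Ob)+\int_{\Omega^c}f(x,U)\dx.
\]
From $f\geq-c$ we get $\theta^s\geq0$, and so $\theta^s\geq\frac{d\theta}{d\abs{D_sv}}\abs{D_sv}$. Proposition~\ref{prop:lower} now yields $\lim_j\Fa(u_j)\geq\Gcal(u)$. \smallskip

\textit{Step 2: Upper bound for $u\in\Sg$.} Let $\epsilon>0$ and $f_i(x)=\int_Yf(x,U(x)+\nabla\phi_i(y))\dy$. By \eqref{eq:dacorogna} and monotone convergence, there is $N\in\N$ with
\[
\int_\Omega\min_{i\leq N}f_i\dx\leq\int_\Omega F(x,U)\dx+\epsilon.
\]
Split $\Omega$ into measurable sets $E_1,\dots,E_N$ such that $f_i$ attains the minimum on $E_i$. Approximating the indicator function of each $E_i$ a.e.~by functions in $\Cc(\Omega;[0,1])$ and using dominated convergence, we find $\eta_1,\dots,\eta_N\in\Cc(\Omega;[0,1])$ such that $\Phi(x,y)=\sum_{i\leq N}\eta_i(x)\nabla\phi_i(y)$ satisfies
\[
\int_{\R^n}\int_Yf(x,U(x)+\Phi(x,y))\dy\dx\leq\Gcal(u)+2\epsilon.
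\]
By periodicity, the inner integral does not change if $\Phi(x,y)$ is replaced by $\Phi(x,kx+y)$. So, for each $k\in\N$, Fubini's theorem provides $y_k\in Y$ with
\begin{equation}\label{eq:phase}
\int_{\R^n}f(x,U(x)+\Phi(x,kx+y_k))\dx\leq\Gcal(u)+2\epsilon.
\end{equation}
Define $w_k\in\Cc(\Omega;\R^m)$ by
\[
w_k(x)=k^{-\alpha}\sum_{i\leq N}\eta_i(x)\psi_i(kx+y_k).
\]
Then $w_k\to0$ in $L^1$. By \eqref{eq:waves} and Lemma~\ref{le:leibniz}, we have $\na w_k(x)=\Phi(x,kx+y_k)+R_k(x)$ with $\norm{R_k}_1\leq Ck^{-\alpha}$. Since $\Phi$ is bounded and vanishes for $x\notin\Omega$, we infer from \eqref{eq:nemytskii} and \eqref{eq:phase} that
\[
\limsup_{k\to\infty}\Fa(u+w_k)\leq\Gcal(u)+2\epsilon.
\]
By Lemma~\ref{le:outside}\,$(ii)$, the sequence $(u+w_k)_k$ is admissible in \eqref{eq:reldef}. Hence $\Frel(u)\leq\Gcal(u)$. \smallskip

\textit{Step 3: Upper bound for $u\in\bvg$.} Take $u_\delta$ and $\sigma_\delta$ from Proposition~\ref{prop:density}, and set
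\[
e_\delta=F(x,U+\sigma_\delta)-F(x,U)-H(x,\sigma_\delta)\quad\text{on $\Omega$}.
\]
On the one hand, $\abs{e_\delta}\leq2L\abs{\sigma_\delta}\to0$ a.e. On the other hand, \eqref{eq:global} gives for every $\epsilon>0$ that
\[
\abs{e_\delta}\leq L\abs{U}+\abs{F(x,U)}+C_\epsilon+\epsilon\abs{\sigma_\delta}.
\]
Thus $(\abs{e_\delta}-\epsilon\abs{\sigma_\delta})^+\to0$ in $L^1(\Omega)$ by dominated convergence. As $\norm{\sigma_\delta}_1$ is bounded and $\epsilon$ is arbitrary, $e_\delta\to0$ in $L^1(\Omega)$. Recall that $\na u_\delta-\sigma_\delta\to U$ in $L^1$. Using the Lipschitz continuity of $F$ in $\Omega$, \eqref{eq:nemytskii} in $\Omega^c$, and then \eqref{eq:reshetnyak}, we arrive at
\[
\Gcal(u_\delta)=\int_\Omega\big(F(x,U)+H(x,\sigma_\delta)+e_\delta\big)\dx+\int_{\Omega^c}f(x,U)\dx+o(1)\to\Gcal(u).
\]
Since $\Frel$ is $L^1$-lower semicontinuous, Step~2 yields
\[
\Frel(u)\leq\liminf_{\delta\downarrow0}\Frel(u_\delta)\leq\lim_{\delta\downarrow0}\Gcal(u_\delta)=\Gcal(u).\qedhere
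\]
\end{proof}

\begin{remark}
a) The recovery sequences are diagonal sequences of the maps $u_\delta+w_k$, so they lie in $g+\Cc(\Omega;\R^m)$. \smallskip

b) Lemma~\ref{le:key} relies on the homogeneity of $h$, and it is the existence of $f^\infty$ that lets us reduce to this case. A quasiconvex function of linear growth need not have a strong recession function \cite{Mul92}. Such integrands are covered by \cite{AmD92} in the classical setting, but they lie outside the scope of both \cite[Theorem~1.1]{Sch23} and the present argument.
\end{remark}

\end{document}
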